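# The limit law of isotonic regression on a countable pre-ordered set: a short proof and the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anevski and Pastukhov state that isotonizing an estimator on a countable pre-ordered set isotonizes its limit separately on each level set of the true function. We give a short, self-contained proof that tests one first-order optimality condition in two directions. It treats finite and infinite sets, coordinate-dependent rates and varying weights at once. On infinite sets the statement as printed is false, for two independent reasons. We correct it and show that our argument covers every case in which it is true.

## 1. The theorem and previous work

Let $(X,\preceq)$ be a finite or countable pre-ordered set. If $x\preceq y$, call $y$ a *successor* of $x$, and $x$ a *predecessor* of $y$. Put
$$H=\ell^2(X),\qquad K=\{f\in H: f(x)\le f(y)\text{ whenever }x\preceq y\},$$
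and fix $g\in K$. The *blocks* of $g$ (the "comparable level sets" of [1]) are the connected components of its level sets, two points being adjacent when they are comparable. We write $\Rightarrow$ for convergence in distribution and assume the following throughout.

* **Weights.** The functions $w_n,w:X\to[a,b]$, where $0<a\le b<\infty$, satisfy $w_n\to w$ pointwise. We write $\langle f,h\rangle=\sum wfh$ and $\langle f,h\rangle_n=\sum w_nfh$. The norms $\|\cdot\|$ and $\|\cdot\|_n$ are uniformly equivalent.
* **Rates.** The function $q:X\to(0,\infty)$ is constant on blocks, and $(B_nf)(x)=n^{q(x)}f(x)$. As in [1], $B_n$ maps $H$ into $H$, that is, $q$ is bounded.
* **Estimator.** The random elements $\hat g_n$ of $H$ satisfy $Z_n:=B_n(\hat g_n-g)\Rightarrow\lambda$ in $H$.

Let $\hat g_n^*$ be the $\|\cdot\|_n$-projection of $\hat g_n$ onto $K$, and put $U_n=B_n(\hat g_n^*-g)$. Let $\varphi$ be isotonic regression with weights $w$, performed separately on each block. Equivalently, $\varphi$ is the $\|\cdot\|$-projection onto
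$$L=\{h\in H: h(x)\le h(y)\text{ whenever }x\preceq y\text{ and }g(x)=g(y)\}.$$
The main result of Anevski and Pastukhov [1] asserts that
$$U_n\Rightarrow\varphi(\lambda)\quad\text{in }H. \tag{AP}$$

Their Theorems 1 and 3 treat finite and infinite $X$ with $w_n=w$. Their Theorems 2 and 4 allow varying weights. Theorem 4 asks that $w_n\to w$ "in some norm". Our assumption covers, for large $n$, convergence in every $\ell^p$ norm with $1\le p\le\infty$. Example 3 shows that the uniform bounds cannot simply be dropped.

**Previous proofs.** Jankowski and Wellner [5, Theorem 3.8] proved (AP) for the empirical estimator of a monotone probability mass function on the nonnegative integers. A similar result for finite supports appears in [8, proof of Theorem 5.2.1]. The proof in [1] rests on ten lemmas. It decomposes $X$, splits the regression over finitely many blocks, and passes from finite-dimensional to weak convergence.

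The shortest known route to results of this type has three ingredients:

1. Zarantonello's theorem [10] that projection onto a closed convex set is directionally differentiable at points of the set, the derivative being projection onto the tangent cone;
2. the directional delta method of Shapiro [9] and Dümbgen [3];
3. a computation of the tangent cone.

See Fang and Santos [4], and [6, Proposition 2.5] for monotone regression. This route uses one scalar rate and one fixed inner product, so it does not reach the generality of (AP). I know of no published computation of the tangent cone for a general countable pre-order.

## 2. Results

Let $N^+$ be the set of zeros of $g$ with infinitely many successors, and $N^-$ the set of zeros with infinitely many predecessors. By square summability, every $f\in K$ is nonpositive on $N^+$ and nonnegative on $N^-$. Define the closed convex cone
$$T=\{h\in L: h\le0\text{ on }N^+,\ h\ge0\text{ on }N^-\},$$
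and let $\Pi$ be the $\|\cdot\|$-projection onto $T$. Since $g$ and $q$ are constant on blocks,
$$B_n(f-g)\in T\qquad\text{for every }f\in K. \tag{1}$$
Since $T\subset L$, we have $\Pi z=\varphi(z)$ exactly when $\varphi(z)\in T$.

**Theorem 1.** *Suppose that*
$$\inf\{g(y)-g(x): x\preceq y,\ q(x)\ne q(y)\}>0, \tag{G}$$
*where $\inf\emptyset=\infty$. Then $U_n\Rightarrow\Pi\lambda$. In particular, (AP) holds if also $\varphi(\lambda)\in T$ almost surely.*

Condition (G) is automatic when all rates are equal. Theorem 1 gives (AP) exactly as printed in the following cases, among others.

* **$X$ is finite, or $g$ has finite support; the rates are arbitrary.** Here $g$ takes finitely many values, so (G) holds. Each point of $N^+$ has infinitely many successors among the zeros of $g$, so every $h\in L$ is nonpositive there. The same reasoning applies to $N^-$. Hence $T=L$.
* **$X$ is a grid and the rates are equal.** By a grid we mean a product of finitely many initial segments of $\mathbb N$, finite or infinite. This is the setting of all applications in [1, §5]. In an infinite grid each point has finitely many predecessors and infinitely many successors. Thus $N^-=\emptyset$ and $g\le0$, successors of zeros are zeros, and again $T=L$.
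* **$\lambda$ vanishes at the zeros of $g$ and the rates are equal.** Then $\varphi(\lambda)$ vanishes there too. This covers empirical probability mass functions on every countable pre-ordered set.

Without some hypothesis, (AP) is false (Section 5), so Theorems 3 and 4 of [1] cannot be proved verbatim. The next theorem determines exactly when (AP) is true. Put $D_n=\langle U_n-Z_n,U_n\rangle_n$ and consider the condition
$$\max(D_n,0)\to0\quad\text{in probability}. \tag{E}$$
It says that the classical error reduction inequality survives rescaling:
$$\|U_n\|_n^2+\|Z_n-U_n\|_n^2\le\|Z_n\|_n^2+o_P(1).$$

**Theorem 2.** *Without assuming (G), the following hold.*

*(a) $U_n\Rightarrow\Pi\lambda$ if and only if (E) holds.*

*(b) (AP) holds if and only if (E) holds and $\varphi(\lambda)\in T$ almost surely.*

*(c) The finite-dimensional distributions of $U_n$ on $\{g\ne0\}$ always converge to those of $\varphi(\lambda)$.*

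**What is new.** The proof in Section 3 replaces the four proofs and ten lemmas of [1]. It needs no splitting of the regression, finite-dimensional approximation, tightness argument, differentiability theorem or delta method. To my knowledge, the counterexamples, the explicit cone $T$ and Theorem 2(a,b) are also new. Part (c) is essentially what the argument of [1] establishes.

Two ideas are borrowed. That strict constraints become inactive is the idea behind [1, 5]. The estimates in Steps 2 and 3 are approximate forms of Moreau's conditions [7] for projection onto a cone.

**Tools.** Theorem 1 uses two textbook facts.

* The projection $p$ of $z$ onto a nonempty closed convex set $C$ in a Hilbert space is the unique $p\in C$ with $\langle z-p,c-p\rangle\le0$ for all $c\in C$. It is 1-Lipschitz in $z$, and $\langle z-p,p\rangle=0$ if $C$ is a cone.
* Weakly convergent laws on a separable metric space can be realized by almost surely convergent random elements (Skorokhod; see [2]).

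Theorem 2 also uses the portmanteau theorem and Prokhorov's theorem [2]: on a Polish space, tightness is equivalent to relative compactness.

## 3. Proof of Theorem 1

For each $n$, $U_n$ is a fixed continuous function of $Z_n$. By Skorokhod's theorem it suffices to prove a deterministic statement. Let $z_n\to z$ in $H$, let $f_n^*$ be the $\|\cdot\|_n$-projection of $f_n=g+B_n^{-1}z_n$ onto $K$, and put
$$u_n=B_n(f_n^*-g),\qquad p=\Pi z.$$
We show that $u_n\to p$.

**Step 1: the optimality condition.** Fix $\delta>0$. Call a pair $x\preceq y$ *close* if $g(y)-g(x)<\delta$. Let $K_\delta$ be the cone of all $f\in H$ with $f(x)\le f(y)$ for every close pair. We claim that, for all large $n$,
$$\langle z_n-u_n,k\rangle_n\le0\quad\text{for every }k\in H\text{ with }f_n^*+B_nk\in K_\delta. \tag{2}$$

Indeed, $f_n\to g$ by dominated convergence, and $\|f_n^*-g\|_n\le\|f_n-g\|_n$. So $f_n^*\to g$ uniformly, and for large $n$ every pair $x\preceq y$ that is not close has $f_n^*(y)-f_n^*(x)\ge\delta/2$. For small $t>0$, the function $f_n^*+tB_nk$ respects these pairs because $B_nk$ is bounded. It respects the close pairs by convexity, so it lies in $K$. Hence the derivative of $\|f_n-f_n^*-tB_nk\|_n^2$ at $t=0$ is nonnegative. This derivative equals $-2\langle z_n-u_n,k\rangle_n$, which proves (2).

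**Step 2: test with $-u_n$.** By (G), choose $\delta$ so that $q(x)=q(y)$ for every close pair. Take $k=-su_n$ with $s=n^{-2\sup q}$. Then
$$f_n^*+B_nk=(1-\theta)f_n^*+\theta g,\qquad\text{where }\theta(x)=sn^{2q(x)}\in(0,1].$$
This lies in $K_\delta$, because $\theta$ agrees at the two ends of a close pair. By (2), $\langle u_n-z_n,u_n\rangle_n\le0$ for large $n$. This is the only use of (G), and from now on we need only
$$\limsup_n\,\langle u_n-z_n,u_n\rangle_n\le0. \tag{3}$$
In particular, $\|u_n\|_n^2\le\|z_n\|_n\|u_n\|_n+o(1)$, so $(u_n)$ is bounded.

**Step 3: test with a truncation of $p$.** Fix $\varepsilon>0$ and let $h=p\,\mathbf 1_{\{|p|>\varepsilon\}}$. Then $h$ has finite support. It lies in $T$, because $t\mapsto t\,\mathbf 1_{\{|t|>\varepsilon\}}$ is nondecreasing and fixes $0$.

If $h(x)>0$, then $x\notin N^+$. So either $x$ has finitely many successors, or $g(x)$ is nonzero and hence an isolated value of the square-summable function $g$. In both cases the positive differences $g(y)-g(x)$ with $y\succeq x$ are bounded away from $0$. The symmetric statement holds for the predecessors of a point where $h<0$. As $h$ has finite support, we can choose $\delta$ so that every close pair $x\preceq y$ satisfies
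$$g(x)=g(y)\qquad\text{or}\qquad h(x)\le0\le h(y).$$
Either way, $(B_nh)(x)\le(B_nh)(y)$. So $f_n^*+B_nh\in K_\delta$, and (2) gives $\langle z_n-u_n,h\rangle_n\le0$ for large $n$. Since $(z_n-u_n)$ is bounded and $h\to p$ as $\varepsilon\to0$,
$$\limsup_n\,\langle z_n-u_n,p\rangle_n\le0. \tag{4}$$

**Step 4: add up.** We have the identity
$$\|u_n-p\|_n^2=\langle u_n-z_n,u_n\rangle_n+\langle z_n-u_n,p\rangle_n+\langle z_n-p,u_n-p\rangle_n.$$
The first two terms are at most $o(1)$, by (3) and (4). By dominated convergence, $(w_n/w)(z_n-p)\to z-p$ in $H$, so the third term is $\langle z-p,u_n-p\rangle+o(1)$. This too is at most $o(1)$, because $p=\Pi z$ and $u_n\in T$ by (1). Hence $u_n\to p$. ∎

## 4. Proof of Theorem 2

Both $U_n$ and $D_n$ are fixed continuous functions of $Z_n$. These relations therefore persist almost surely in any Skorokhod representation of their joint laws with $Z_n$.

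**(a)** Assume (E). Apply Skorokhod's theorem to $(Z_n,\max(D_n,0))\Rightarrow(\lambda,0)$. Then (3) holds almost surely, and the rest of Section 3 applies unchanged.

Conversely, suppose $U_n\Rightarrow\Pi\lambda$. The pairs $(Z_n,U_n)$ are tight. So every subsequence has a further subsequence with a representation $(z_n,u_n)\to(z,u)$ almost surely. Here $u$ has the same law as $p=\Pi z$.

Step 3 needs only Step 1 and the boundedness of $(u_n)$, so (4) gives $\langle u,p\rangle\ge\langle z,p\rangle=\|p\|^2$. Consequently,
$$\|u-p\|^2\le\|u\|^2-\|p\|^2.$$
Thus $\arctan\|u\|-\arctan\|p\|$ is nonnegative and has mean zero. It follows that $\|u\|=\|p\|$, and hence $u=p$, almost surely. Therefore
$$\langle u_n-z_n,u_n\rangle_n\to\langle p-z,p\rangle=0$$
along the further subsequence. So $D_n\to0$ in probability, which gives (E).

**(b)** By (1), $U_n$ lies in the closed set $T$. By the portmanteau theorem, (AP) therefore forces $\varphi(\lambda)\in T$ almost surely. That condition is equivalent to $\varphi(\lambda)=\Pi\lambda$ almost surely, so (b) follows from (a).

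**(c)** Use the deterministic setting of Section 3. Let $F$ be a union of finitely many nonzero level sets of $g$; it is a finite set. Choose $\delta$ so that no close pair has exactly one point in $F$. If $f$ is isotonic on $F$, the function equal to $f$ on $F$ and to $f_n^*$ elsewhere lies in $K_\delta$. For large $n$, (2) then gives
$$\sum_{x\in F}w_n(x)\,(f_n-f_n^*)(x)\,(f-f_n^*)(x)\le0$$
for all such $f$. So $f_n^*|_F$ is the isotonic regression of $f_n|_F$ on $F$. Section 3, applied to the finite set $F$, yields $u_n|_F\to\varphi(z)|_F$. ∎

## 5. Counterexamples

Write $e_i$ for the indicator of $\{i\}$. Examples 1 and 2 have unit weights and satisfy every hypothesis of [1, Theorem 3]. In both, $g$ is injective, so $\varphi$ is the identity.

**Example 1: the limit can differ from $\varphi(\lambda)$, even with rate $\sqrt n$.** Order $X=\{0,1,2,\dots\}$ by $0\prec\cdots\prec3\prec2\prec1$. Let $g(0)=0$ and $g(i)=2^{-i}$ for $i\ge1$. Take $q\equiv\frac12$ and $\hat g_n=g+n^{-1/2}\xi e_0$, where $\xi$ is standard normal.

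The cone $K$ lies in the half-space $\{f(0)\le0\}$. The projection of $\hat g_n$ onto this half-space is $g+n^{-1/2}\min(\xi,0)e_0$. This is isotonic, so it equals $\hat g_n^*$. Hence, for every $n$,
$$U_n=\min(\xi,0)\,e_0,\qquad\text{whereas}\qquad\varphi(\lambda)=\xi e_0.$$
The proof in [1] lists the blocks in decreasing order of $|g|$ and never reaches the block $\{0\}$.

**Example 2: without (G), there may be no limit.** Give $X=\{1,2,\dots\}$ its usual order. Let $g(i)=-2^{-i}$, with $q(i)=1$ for odd $i$ and $q(i)=3$ for even $i$. For each $n$, choose the odd $m$ for which $d=2^{-m}$ lies in $(n^{-2}/4,\,n^{-2}]$, and set $\hat g_n=g+de_m$. Then $\|Z_n\|=nd\to0$, so $\lambda=0$.

The values of $\hat g_n$ at $m,m+1,m+2$ are $0,-d/2,-d/4$. Projection onto the half-space $\{f(m)\le f(m+1)\}$ replaces the first two by $-d/4$. The result is isotonic, so it equals $\hat g_n^*$. Hence
$$\|U_n\|\ge U_n(m+1)=n^3d/4>n/16\to\infty.$$
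The proof in [1] invokes its Lemma 9, whose tightness hypothesis fails here.

**Example 3: pointwise convergence of the weights alone is not enough.** On the ordered set of Example 2, take $g=0$, $q\equiv1$ and $Z_n=-n^{-1/2}e_n$, so that $\lambda=0$. Let $w_n(n)=n$ and $w_n=1$ elsewhere, so that $w\equiv1$.

Put $c=\sqrt n/(2n-1)$ and $v=-c\,\mathbf 1_{\{1,\dots,n\}}\in K$. For every $f\in K$,
$$\langle Z_n-v,f-v\rangle_n=c\sum_{i<n}\bigl(f(i)-f(n)\bigr)\le0.$$
Thus $U_n=v$, and $\|U_n\|=n/(2n-1)>1/2$ for all $n$.
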